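\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\newtheorem{rmq}[Th]{Remark}
\newtheorem{lemapp}{Lemma}
\newtheorem{propoapp}[lemapp]{Proposition}
\renewcommand{\thelemapp}{\Alph{lemapp}}

\title[Tails of polynomials in free variables]{Tails of polynomials in free random variables, application to supports, moments and stable laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L54, 60E15; secondary 46L52, 60E07}
\keywords{Free random variables, tails, free chaos, $R$-transform, free stable laws}

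\begin{document}
\maketitle

\begin{abstract}
We determine, up to constants depending only on the degree, the tail of an arbitrary polynomial in any number of free random variables, with no assumption on their distributions. The result is a truncation principle: a polynomial which exceeds $r$ with probability at most $\eps$ becomes bounded by $Cr$ after modifications of total rank $C\eps$, made inside the individual algebras. We then find which polynomials are bounded or have a moment of order $p\geq2$. We also compute the order of the tail of every polynomial in variables with regularly varying tails, and of every off-diagonal quadratic form in symmetric free stable variables.
\end{abstract}

\section*{Introduction}

The law of a polynomial in free random variables is determined by the laws of the variables, even when these are unbounded \cite{BV}. For a sum, the $R$-transform makes this dependence tractable. Benaych-Georges \cite{BG} read from its Taylor expansion whether a measure has moments or compact support, and compared the moments of a freely infinitely divisible law with those of its L\'evy measure. He ended with the problem of bounding the tails of two summands by the tail of their sum. This is the difficult direction, since one has to show that large values cannot cancel.

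Sums and products are now well understood. We mention the norm estimates of Sukochev and Zanin \cite{SZ}, the results on regularly varying tails of Hazra and Maulik \cite{HM} and of Ko{\l}odziejek and Szpojankowski \cite{KS}, and the recent comparison by Kitagawa \cite{Kit} of freely infinitely divisible laws with their L\'evy measures. For general polynomials, the closest results are norm inequalities: those of Ricard and Xu for the operator norm \cite{RX}, those of Junge, Parcet and Xu for $L^p$ norms \cite{JPX}, and the related Khintchine inequalities of \cite{CR,PR}. They concern words in bounded or integrable variables, and they control averages of the tail. To our knowledge, there was no two-sided estimate of the tail itself, and no criterion for a given polynomial in unbounded variables to have a moment. For independent variables, two-sided tail estimates are known for sums \cite{HMS} and for special classes of polynomials, such as Gaussian chaoses \cite{Lat}.

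In this paper, we solve the free problem for all polynomials and all laws. We prove that the quantile of order $\eps$ of a polynomial is comparable to the smallest operator norm that can be reached by modifications of total rank about $\eps$ inside the individual algebras (theorem \ref{main} and corollary \ref{formula}). That norm is explicit by \cite{RX}. The constants depend only on the degree. They do not depend on the laws, on the coefficients or on the number of variables. In particular, we get two-sided estimates of the moments of every order $p>0$.

We give three applications. The first one characterizes the polynomials which are bounded, or have a moment of a given order $p\geq 2$ (theorem \ref{moments}). The second one is a closed formula for the order of the tail of any polynomial in variables with regularly varying tails (theorem \ref{regvar}). For instance, the commutator and the anticommutator of two variables with tail indices $\alpha_1,\alpha_2<2$ have a tail of index $\beta$, where $1/\beta=1/\alpha_1+1/\alpha_2-1/2$. The third one uses the independence of the constants from the number of variables, and concerns quadratic forms in free stable variables (proposition \ref{stable}).

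The proof again goes through an $R$-transform. We differentiate the polynomial along the deformation which rotates each algebra separately. This deformation comes from Voiculescu's liberation theory \cite{Voi} and from \cite{IPP}. The derivative has no heavier tail than the polynomial, and it is an operator-valued semicircular element. The equation given by its $R$-transform shows where to truncate the last letter of each word, and this allows an induction on the degree.

The first section contains the tools and the proof of the truncation theorem. The second one contains the applications. The estimate of the derivative is proved in the appendix.

\section{Truncation of polynomials in free variables}

Let $(\M,\tau)$ be a tracial $W^*$-probability space, generated by finitely many free von Neumann subalgebras $\A_j$. A {\it letter of type $j$} is an operator affiliated with $\A_j$. A {\it word} of length $k$ is a product of $k$ letters in which neighbours have different types. It is {\it reduced} if its letters are centered. We denote by $\F_d$ the span of the words of length at most $d$, in the algebraic free product of the algebras of letters; thus $\F_0=\C$. Its elements are evaluated as operators affiliated with $\M$. Every polynomial of degree $d$ in free variables belongs to $\F_d$.

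We denote by $\F_d^b$ the subspace obtained with bounded letters, and by $\F^b$ the union of the $\F_d^b$. The algebra $\F^b$ embeds in $\M$. It is the orthogonal sum of the spans of the reduced words of length $k\geq0$, and $\Pi_k$ denotes the projection on the $k$-th summand.

We will work with rectangular matrices $y$ of operators. The trace $\Tr$ is the sum of the traces $\tau$ of the diagonal entries, and $\|y\|_p=(\Tr|y|^p)^{1/p}$. We define the tail, the quantiles and the rank of $y$ by
$$n_y(r)=\Tr 1_{(r,\infty)}(|y|),\qquad s_\eps(y)=\inf\{r\geq 0\,;\,n_y(r)\leq\eps\},\qquad \rk y=n_y(0).$$
For a selfadjoint operator with law $\mu$, one has $n_y(r)=\mu(|t|>r)$. Recall from \cite{FK} that
\begin{equation}\label{subadd}
n_{y+z}(r+r')\leq n_y(r)+n_z(r'),\qquad \rk(UNV)\leq\rk N.
\end{equation}
We will also use $\Phi(y)=\Tr\big(y^*y(1+y^*y)^{-1}\big)$. It satisfies $\Phi(y^*)=\Phi(y)$ and $\Phi(cy)\leq\max(1,|c|^2)\Phi(y)$, as well as
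\begin{equation}\label{Phi}
\Phi(y+z)\leq4\Phi(y)+4\Phi(z),\qquad
\Phi(y)\leq\min\big(\|y\|_1,\ \|y\|_2^2,\ n_y(r)+r^2\rk y\big)
\end{equation}
for all $r\geq0$. The first inequality is obtained by integrating (\ref{subadd}). In this section and in the appendix, $C$ denotes constants which depend only on $d$.

Let us now recall the description of the operator norm. Let $y$ be a matrix over $\F^b$ with $y=\Pi_dy$. Choose in each $\A_j$ a finite orthonormal family of centered elements, so that $y=\sum_wc_ww$, where $w$ runs over the reduced words of length $d$ in these elements and the $c_w$ are scalar matrices. Put $c_w=0$ when $w$ is not such a word, and define the block matrices
$$H_k(y)=(c_{uv})_{|u|=k,\,|v|=d-k},\qquad
\Lambda_{k,j}(y)=\Big(\sum_{b\text{ of type }j}c_{ubv}\,b\Big)_{|u|=k-1,\,|v|=d-k}.$$
The first one, defined for $0\leq k\leq d$, is scalar and has norm at most $\|y\|_2$. The second one, defined for $1\leq k\leq d$, has entries in $\A_j$. Their norms do not depend on the orthonormal families.

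\begin{Th}[Ricard and Xu \cite{RX}]\label{RX}
(i) For every matrix $y$ over $\F^b$, one has $\|\Pi_dy\|\leq C\|y\|$.\\
(ii) If $y=\Pi_dy$, then $\|y\|$ is within a factor $C$ of the largest of the norms $\|H_k(y)\|$, $\|\Lambda_{k,j}(y)\|$.
\end{Th}

Since $\Pi_d$ is selfadjoint and the unit ball of the matrices over $\F^b$ is weakly dense in that of the matrices over $\M$, (i) also holds for the norm $\|\cdot\|_1$.

We say that a matrix $z$ over $\F_d$ has {\it cost at most $\eps$} if it is a finite sum
$$z=\sum_iU_iN_iV_i\qquad\text{with}\qquad\sum_i\rk N_i\leq\eps,$$
where the entries of $N_i$ are letters of a single type, and $U_i,V_i$ are matrices over $\F_{k_i},\F_{l_i}$ with $k_i+l_i\leq d-1$. In this case $\rk z\leq\eps$. For example, truncating one letter of a word on a set of probability $\eps$ changes the word by an element of cost at most $\eps$.

\begin{Th}\label{main}
For each $d\geq1$, there is a constant $C_d\geq 1$ with the following property. Let $y$ be a matrix over $\F_d$, let $r>0$ and $0<\eps\leq1/C_d$, and suppose that $n_y(r)\leq\eps$. Then
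$$y=y'+y'',$$
where $y'$ is a matrix over $\F_d^b$ with $\|y'\|\leq C_dr$, and $y''$ has cost at most $C_d\eps$.
\end{Th}

\begin{rmq}
The theorem has no counterpart for independent variables. The normalized sum of $n$ independent signs has a tail bounded uniformly in $n$, but its supremum $\sqrt n$ is not affected by modifications of the summands on sets of small total probability.
\end{rmq}

We first prove a version of the theorem in which the tail is replaced by $\Phi$. It relies on proposition \ref{gradient} of the appendix.

\begin{propo}\label{key}
For each $d\geq0$, there are $\eps_0,C_0>0$ such that every matrix $y$ over $\F_d^b$ with $\Phi(y)\leq\eps_0$ can be written $y=y'+y''$, using bounded letters only, with
$$\|y'\|\leq C_0,\qquad \|y'\|_2^2\leq C_0\Phi(y),\qquad y''\text{ of cost at most }C_0\Phi(y).$$
\end{propo}

\begin{proof}
We argue by induction on $d$. A scalar matrix with $\Phi(y)\leq1/2$ satisfies $\|y\|\leq1$ and $\|y\|_2^2\leq2\Phi(y)$, which settles the case $d=0$ with $y''=0$. Let $d\geq1$, let $y$ be of size $m\times m'$, and suppose that $\phi=\Phi(y)$ is small enough, in terms of $d$ only. The sign $\equiv$ will mean equality modulo matrices over $\F_{d-1}^b$.

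Write $y$ as a finite sum of terms $\xi a_1\cdots a_k\eta$, where $a_1\cdots a_k$ is a word of length $k\leq d$ with bounded letters, $\xi$ is a scalar column and $\eta$ is a scalar row. For each $j$, replace every such term by
\begin{equation}\label{delta}
\sum_{i\,;\ a_i\text{ of type }j}\big(\xi a_1\cdots a_{i-1}\otimes a_i\cdots a_k\eta\;-\;\xi a_1\cdots a_i\otimes a_{i+1}\cdots a_k\eta\big).
\end{equation}
We denote the resulting sum of tensors by $\sum_\nu u_{j\nu}\otimes v_{j\nu}$, the $u_{j\nu}$ being columns and the $v_{j\nu}$ rows. By proposition \ref{gradient}, there are positive contractions $e\in M_m(\M)$ and $f\in M_{m'}(\M)$ such that
\begin{equation}\label{ef}
\Tr(1-e)=\Tr(1-f)=\sum_j\Big\|\sum_\nu e^{1/2}u_{j\nu}\otimes v_{j\nu}f^{1/2}\Big\|_2^2\leq C\phi .
\end{equation}
The norm is that of the Hilbert tensor product.

\smallskip
a) {\it Truncation of the last letter.} Let $E_j$ be the conditional expectation on $\A_j$, applied entrywise. Put $D_j=E_j(f)$, and let $D$ be the scalar matrix obtained by applying $\tau$ to the entries of $f$. Since $\Tr(1-D)\leq C\phi$, we may assume that $D\geq3/4$. Let $g_j=1_{[1/2,1]}(D_j)$. Then $(1-g_j)(D-D_j)(1-g_j)\geq(1-g_j)/4$. By freeness, the $D-D_j$ are the projections of $1-f$ on mutually orthogonal subspaces. Hence
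\begin{equation}\label{gj}
\sum_j\Tr(1-g_j)\leq16\sum_j\|D-D_j\|_2^2\leq16\|1-f\|_2^2\leq C\phi .
\end{equation}

For a row $v$ over $\M$, consider $E_j(vf)\,D_j^{-1}g_j$, where $D_j^{-1}g_j$ is defined by functional calculus and has norm at most $2$. Let $T_jv$ be the component of this row orthogonal to the finite dimensional space $\{\eta g_j\,;\ \eta\text{ scalar row}\}$. Then $T_jv$ is a row over $\A_j$. It is centered, because $T_jv=(T_jv)g_j$. Moreover:
\begin{itemize}
\item[.] $T_j$ is linear and $\|T_jv\|_2\leq2\|vf^{1/2}\|_2$;
\item[.] $T_jv=0$ if $v$ is a scalar row;
\item[.] if $v$ is a row over $\A_j$, then $T_jv=(v-c_j(v))g_j$ for some scalar row $c_j(v)$.
\end{itemize}

\smallskip
b) {\it Reduction to shorter words.} Let $(\beta_{j\alpha})_\alpha$ be an orthonormal basis of the span of the rows $T_jv_{j\nu}$, and write
$$\sum_\nu u_{j\nu}\otimes T_jv_{j\nu}=\sum_\alpha A_{j\alpha}\otimes\beta_{j\alpha}.$$
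Let $A$ be the matrix whose columns are all the $A_{j\alpha}$, and $B$ the matrix whose rows are all the $\beta_{j\alpha}$. In (\ref{delta}), a left factor of length $d$ only occurs with a scalar right factor. So $A$ is a matrix over $\F_{d-1}^b$. By (\ref{ef}), $\|e^{1/2}A\|_2^2\leq C\phi$. For the projection $e_0=1_{[1/2,1]}(e)$, we thus have $\|e_0A\|_2^2\leq C\phi$ and $\Tr(1-e_0)\leq C\phi$. By (\ref{Phi}), this gives $\Phi(A)\leq C\phi$. The induction hypothesis yields $A=A'+A''$, with $A'$ over $\F^b_{d-1}$,
$$\|A'\|\leq C,\qquad\|A'\|_2^2\leq C\phi,\qquad A''\text{ of cost at most }C\phi .$$

Let us compute $AB=\sum_{j,\nu}u_{j\nu}T_jv_{j\nu}$ modulo shorter words. A tensor of the second kind in (\ref{delta}) gives a product of length at most $i$, since $a_i$ and $T_jv_{j\nu}$ have the same type. This product vanishes when $i=d$. A tensor of the first kind also gives a product of length at most $i$. For $i=d$, this product is $\xi a_1\cdots a_{d-1}(a_d\eta-c_j(a_d\eta))g_j$. Therefore
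\begin{equation}\label{AB}
y\equiv AB+\sum_jU_jN_j(1-g_j).
\end{equation}
Here the columns of $U_j$ are the $\xi a_1\cdots a_{d-1}$, and the rows of $N_j$ are the $a_d\eta-c_j(a_d\eta)$, both indexed by the terms of $y$ of length $d$ whose last letter has type $j$. By (\ref{gj}), the sum in (\ref{AB}) has cost at most $C\phi$. So has $A''B$.

\smallskip
c) {\it The bounded part.} Expand the columns $A'_{j\alpha}$ of $A'$ in orthonormal reduced words. Let $\hat A_j$ be the scalar matrix whose column $\alpha$ lists the coefficients, in $A'_{j\alpha}$, of the words of length $d-1$ which do not end with a letter of type $j$. Let $B_j$ be the matrix with rows $\beta_{j\alpha}$. Since these rows are orthonormal,
\begin{equation}\label{hatA}
\sum_j\|\hat A_jB_j\|_2^2=\sum_j\|\hat A_j\|_2^2\leq\|A'\|_2^2\leq C\phi .
\end{equation}
Put $g_j'=1_{[0,1]}(|\hat A_jB_j|)$, and let $B'$ be the matrix with rows $\beta_{j\alpha}g_j'$. By (\ref{hatA}), $\sum_j\Tr(1-g_j')\leq C\phi$. So $A'(B-B')$ has cost at most $C\phi$.

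Let $w=\Pi_d(A'B')$. The matrix $\Lambda_{d,j}(w)$ is obtained by centering the entries of $\hat A_jB_jg_j'$. Hence its norm is at most $2$, and $\|w\|_2^2=\sum_j\|\Lambda_{d,j}(w)\|_2^2\leq C\phi$. For $k\leq d-1$, one has $\Lambda_{k,i}(w)=\Lambda_{k,i}(\Pi_{d-1}A')\,T$, where $T$ is the scalar matrix which appends the last letter. It is block diagonal. Each block is either zero or the matrix of coefficients of the centered parts of the rows $\beta_{j\alpha}g_j'$, for one value of $j$. The Gram matrix of these rows is at most $1$, so $\|T\|\leq1$. By theorem \ref{RX}, $\|\Lambda_{k,i}(w)\|\leq C\|A'\|\leq C$. Finally, $\|H_k(w)\|\leq\|w\|_2\leq C$. Another application of theorem \ref{RX} gives $\|w\|\leq C$.

\smallskip
d) {\it Conclusion.} We have shown that $y=w+z+y_1$, where $\|w\|\leq C$, $\|w\|_2^2\leq C\phi$, $z$ has cost at most $C\phi$, and $y_1$ is a matrix over $\F_{d-1}^b$. By (\ref{Phi}), $\Phi(y_1)\leq C\phi$. It remains to apply the induction hypothesis to $y_1$.
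\end{proof}

The quantity $\Phi$ also sees the bulk of the distribution, so the proposition does not yet give the tail. We remove the contribution of the bulk by playing the exponent $2$ in $\Phi$ against the $L^1$ boundedness of the projections $\Pi_k$.

\begin{proof}[Proof of theorem \ref{main}]
By homogeneity, we can take $r=1$. Truncating the letters at a high level changes $y$ by an element of cost at most $\eps$, and at worst replaces $\eps$ by $2\eps$ in the hypothesis. So we can suppose that $y$ is a matrix over $\F_d^b$. From now on, all letters are bounded.

Let $\Pi=\Pi_0+\cdots+\Pi_d$, and let $C_1$ bound its norm for both $\|\cdot\|$ and $\|\cdot\|_1$. Put $\rho=C_0+2C_1$. We claim that for some $R\geq1$ depending only on $d$, and for $\eps$ small enough, the following holds.

\smallskip
{\it If $n_y(1)\leq\eps$ and $y=y_1+y_2$, with $\|y_1\|\leq2\rho$ and $y_2$ of cost at most $R^2\eps$, then $y$ has a decomposition of the same kind with $\|y_1\|\leq\rho$.}
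\smallskip

The theorem follows from the claim. Indeed, $n_{2^{-k}y}(1)\leq\eps$ for all $k\geq0$. For $k$ large, $2^{-k}y$ has a decomposition with $\|y_1\|\leq\rho$ and $y_2=0$. Doubling and applying the claim, we pass from $k$ to $k-1$, until $k=0$.

In the proof of the claim, the constants $C$ do not depend on $R$. By (\ref{subadd}), $n_{y_2}(1+2\rho)\leq\eps$. Since $\rk y_2\leq R^2\eps$, (\ref{Phi}) gives
$$\Phi(y_2/R)\leq\eps+(1+2\rho)^2R^{-2}\rk y_2\leq C\eps .$$
By proposition \ref{key}, $y_2=y_3+y_4$, with $\|y_3\|\leq C_0R$ and $y_4$ of cost at most $C\eps$. The matrix $z=y_1+y_3=y-y_4$ satisfies $\|z\|\leq CR$ and $n_z(1)\leq C\eps$. Hence $\Tr(|z|-1)_+\leq CR\eps$.

Let $\psi$ be a polynomial close enough to $t\mapsto\min(1,t^{-1/2})$ on $[0,\|z\|^2]$. Then $z_0=z\,\psi(z^*z)$ is a matrix over $\F^b$, with $\|z_0\|\leq2$ and $\|z-z_0\|_1\leq CR\eps$. We have
$$z=\Pi z_0+\Pi(z-z_0),\qquad\|\Pi z_0\|\leq2C_1,\qquad\Phi(\Pi(z-z_0))\leq\|\Pi(z-z_0)\|_1\leq CR\eps .$$
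If $CR\eps\leq\eps_0$, proposition \ref{key} gives $\Pi(z-z_0)=y_5+y_6$, with $\|y_5\|\leq C_0$ and $y_6$ of cost at most $CR\eps$. Thus
$$y=(\Pi z_0+y_5)+(y_4+y_6).$$
The first term has norm at most $\rho$, and the second one has cost at most $CR\eps$. We choose $R$ larger than this last constant $C$, and then $\eps$ small enough. This proves the claim.
\end{proof}

For $y'\in\F_d^b$, put $[y']=\|y'\|_2+\max_{l,k,j}\|\Lambda_{k,j}(\Pi_ly')\|$. For $y\in\F_d$, put
$$\kappa_\eps(y)=\inf\big\{[y']\,;\ y'\in\F_d^b,\ y-y'\text{ has cost at most }\eps\big\}.$$
This quantity only involves the coefficients of $y$ and computations inside the individual algebras $\A_j$.

\begin{cor}\label{formula}
There is a constant $C$, depending only on $d$, such that for all $y\in\F_d$ and $0<\eps\leq1$,
$$C^{-1}s_\eps(y)\leq\kappa_\eps(y)\leq Cs_{\eps/C}(y).$$
Consequently, for every $p>0$, the possibly infinite numbers $\tau(|y|^p)$ and $\int_0^1\kappa_\eps(y)^p\,\ud\eps$ are within a factor $C^{p+1}$ of each other.
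\end{cor}

\begin{proof}
By theorem \ref{RX}, $[y']$ is within a factor $C$ of $\|y'\|$. The first inequality then follows from (\ref{subadd}), and the second one from theorem \ref{main}. Finally, $\tau(|y|^p)=\int_0^1s_\eps(y)^p\,\ud\eps$.
\end{proof}

\section{Supports, moments and stable laws}

From now on, $x=(x_1,\dots,x_n)$ is a family of free selfadjoint random variables with laws $\mu_1,\dots,\mu_n$, and $\A_j=L^\infty(\mu_j)$ is generated by $x_j$. The polynomials have complex coefficients and need not be selfadjoint. The notation $a\asymp b$ means that $a/b$ is bounded above and below by positive constants.

The quotient $\F_d/\F_{d-1}$ is the direct sum, over the sequences of types $j_1,\dots,j_d$ with distinct neighbours, of the tensor products of the spaces of letters modulo constants. Let $h_1,\dots,h_d$ be bounded centered letters of such types $j_1,\dots,j_d$. Let $y\in\F_d$ be a sum of words whose letters of type $j_l$ are bounded on $\{h_l\neq0\}$, for each $l$. We put
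$$\langle y;h_1,\dots,h_d\rangle=\sum\ \prod_{l=1}^d\int a_lh_l\,\ud\mu_{j_l},$$
where the sum runs over the words $a_1\cdots a_d$ of $y$ which have types $j_1,\dots,j_d$. This number depends only on the class of $y$ in $\F_d/\F_{d-1}$. All our lower bounds will come from the following consequence of theorem \ref{main}.

\begin{lem}\label{coef}
Let $y\in\F_d$, $r>0$, $0<\eps\leq1/C$, and suppose that $n_y(r)\leq\eps$. There are Borel sets $S_j$ with $\sum_j\mu_j(S_j)\leq C\eps$, outside which the letters of $y$ are bounded, and there is $y'\in\F^b_d$ with $\|y'\|\leq Cr$ and $\rk(y-y')\leq C\eps$, such that the following holds. If each $h_l$ vanishes on $S_{j_l}$, then
\begin{equation}\label{pairing}
\langle y;h_1,\dots,h_d\rangle=\tau(y'h_d\cdots h_1),
\end{equation}
and for each $i$,
\begin{equation}\label{coefbound}
|\langle y;h_1,\dots,h_d\rangle|\leq Cr\,\|h_i\|_1\prod_{l\neq i}\|h_l\|_2 .
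\end{equation}
The constant $C$ depends only on $d$.
\end{lem}

\begin{proof}
Write $y=y'+\sum_iU_iN_iV_i$ as in theorem \ref{main}. Each $N_i$ is a matrix-valued function of one variable, and $\rk N_i$ is at least the probability that it does not vanish. Let $S_j$ be the set where one of the $N_i$ of type $j$ does not vanish. We enlarge it slightly, so that all the letters of type $j$ in the above identity are bounded outside $S_j$.

Restricting the letters to the complements of the $S_j$ defines a homomorphism of algebraic free products, under which $y$ and $y'$ have the same image. So we can replace $y$ by $y'$ in the left-hand side of (\ref{pairing}). For $y'$, the identity follows from the orthogonality relations between reduced words.

To get (\ref{coefbound}), write $h_i=gg'$ with $\|g\|_2^2=\|g'\|_2^2=\|h_i\|_1$. By freeness,
$$\|h_d\cdots h_1\|_1\leq\|h_d\cdots h_{i+1}g\|_2\,\|g'h_{i-1}\cdots h_1\|_2=\|h_i\|_1\prod_{l\neq i}\|h_l\|_2 .\qedhere$$
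\end{proof}

\begin{Th}\label{moments}
Let $P$ be a polynomial and $2\leq p\leq\infty$. Then $P(x)\in L^p$ if and only if $P(x)$ is a linear combination of $1$ and of reduced words $q_1(x_{j_1})\cdots q_k(x_{j_k})$, where the $q_l$ are polynomials such that $q_l(x_{j_l})\in L^p$. In particular, $P(x)$ is bounded if and only if it is a polynomial in those $x_j$ which are bounded.
\end{Th}

\begin{proof}
Fix a sequence of types with distinct neighbours. The multilinear map $(a_1,\dots,a_k)\mapsto\prod_l(a_l-\tau(a_l))$ is bounded for the $L^2$ norms, by freeness, and for the $L^\infty$ norms. By interpolation, it is bounded for the $L^p$ norms. Since products are continuous for convergence in measure, reduced words with letters in $L^p$ belong to $L^p$.

Conversely, suppose that $y=P(x)\in\F_d$ belongs to $L^p$. We argue by induction on $d$, the case $d=0$ being trivial. Fix types $j_1,\dots,j_d$. The corresponding component of $y$ in $\F_d/\F_{d-1}$ is a tensor of $\bigotimes_l\mathcal E_l/\C$, where each $\mathcal E_l$ is a finite dimensional space of polynomial letters containing $1$. Fix $i$, and let $a\in\mathcal E_i$ represent the contraction of this tensor with linear forms on the factors $l\neq i$. We are going to show that $a\in L^p$.

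Choose a compact interval $T$ such that restriction to $T$ is injective on each $\mathcal E_l$, modulo null sets. If $\mu_{j_l}(S)$ is small enough, the Gram matrix of a basis of $\mathcal E_l$ on $T\setminus S$ is at least half its Gram matrix on $T$. So each of our linear forms is given by a bounded centered function $h_l$ which vanishes on $S$, with $\|h_l\|_2$ bounded independently of $S$.

Let $\eps$ be small and $r=1+s_\eps(y)$. By (\ref{coefbound}), there is a constant $K$, independent of $\eps$, such that $|\int ah\,\ud\mu_{j_i}|\leq Kr\|h\|_1$ for all bounded centered $h$ vanishing on $S_{j_i}$. Hence the essential oscillation of $a$ outside $S_{j_i}$ is at most $2Kr$. Since $a$ is bounded on a fixed set of measure larger than $1/2$, we obtain
\begin{equation}\label{letter}
s_{C\eps}(a)\leq K'(1+s_\eps(y))
\end{equation}
for all small $\eps$. Thus $a\in L^p$.

A tensor belongs to the tensor product of the spans of its contractions. So there is a combination of reduced words of length $d$, with polynomial letters in $L^p$, which has the same class as $y$ modulo $\F_{d-1}$. It belongs to $L^p$ by the first paragraph. We subtract it from $y$ and apply the induction hypothesis.
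\end{proof}

\begin{rmq}
Inequality (\ref{letter}) holds without any integrability assumption. For $d=1$, it bounds the tails of $\mu$ and $\nu$ by that of $\mu\boxplus\nu$, and so contains the statement called P in \cite{BG}. On the other hand, theorem \ref{moments} is false for $p<2$. The next theorem shows that the product of two symmetric free variables of $L^p$ may then fail to be in $L^p$.
\end{rmq}

Suppose now that each tail $r\mapsto\mu_j(|t|>r)$ is regularly varying, with index $-\alpha_j<0$ (see \cite{BGT}). For small $\eps>0$ and $k\geq1$, put
$$t_j=s_\eps(x_j),\qquad m_{j,k}=\int_{|t|\leq t_j}t^k\,\ud\mu_j(t),\qquad\sigma_{j,k}=m_{j,2k}^{1/2},\qquad b_{j,k}=x_j^k-m_{j,k}.$$
Every polynomial has a unique expansion $P(x)=\sum_wc_w(\eps)\,w$ in the words $w=b_{j_1,k_1}\cdots b_{j_l,k_l}$, including the empty word. The coefficients $c_w(\eps)$ are polynomials in the truncated moments $m_{j,k}$. We define weights by $W_\eps(1)=1$ and
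$$W_\eps(b_{j_1,k_1}\cdots b_{j_l,k_l})=\max_{1\leq i\leq l}\ t_{j_i}^{k_i}\prod_{i'\neq i}\sigma_{j_{i'},k_{i'}} .$$

\begin{Th}\label{regvar}
For every polynomial $P$, as $\eps\to0$,
$$s_\eps(P(x))\asymp\max_w|c_w(\eps)|\,W_\eps(w).$$
The constants depend on $P$ and on the laws $\mu_j$.
\end{Th}

The proof needs the following estimate, in which $I_\rho=\{t\,;\ \rho/2<|t|\leq\rho\}$.

\begin{lem}\label{shell}
Let $\mu$ have a regularly varying tail with negative index, and let $D\geq1$. There are $c,\rho_0>0$ such that, for all $\rho\geq\rho_0$, all sets $S$ with $\mu(S)\leq\mu(I_\rho)/3$ and all polynomials $q=\sum_{k\leq D}a_kt^k$,
$$\int_{I_\rho\setminus S}|q|^2\,\ud\mu\geq c\,\mu(I_\rho)\max_k|a_k|^2\rho^{2k}.$$
\end{lem}

\begin{proof}
We can suppose that the maximum is $1$. Let $0<\eta<1$. Factorizing $u\mapsto q(\rho u)$, one sees that $|q(\rho u)|\geq(\eta/4)^D$ for all $u\in[-1,1]$ at distance at least $\eta$ from the real parts of the roots. This excludes at most $D$ intervals of length $2\eta\rho$ for $t=\rho u$. By the uniform convergence theorem for regularly varying functions, we can choose $\eta$ and then $\rho_0$ so that these intervals meet $I_\rho$ in a set of measure at most $\mu(I_\rho)/3$. On the remaining part of $I_\rho\setminus S$, which has measure at least $\mu(I_\rho)/3$, we have $|q|\geq(\eta/4)^D$.
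\end{proof}

\begin{proof}[Proof of theorem \ref{regvar}]
Let $D$ be the degree of $P$, and denote the maximum in the statement by $M(\eps)$. Only words of total degree at most $D$ occur in the expansion; let $L$ be their number. The letter $K$ denotes constants independent of $\eps$. Regular variation gives $\mu_j(|t|>t_j)\sim\eps$ and $\mu_j(I_{t_j})\asymp\eps$. Hence $\eps t_j^{2k}\leq K\sigma_{j,k}^2$. Also, $|m_{j,k}|\leq\sigma_{j,k}\leq t_j^k$.

\smallskip
a) {\it Upper bound.} We show that for each fixed $\delta\in(0,1)$ and each word $w$,
\begin{equation}\label{wordbound}
s_{\delta\eps}(w)\leq K_\delta W_\eps(w).
\end{equation}
Let $\theta=s_{\delta\eps/D}(x_j)$, so that $t_j\leq\theta\leq K_\delta t_j$. The set $\{|t|>\theta\}$ has measure at most $\delta\eps/D$, and equivalent to this value. The integral of $b_{j,k}$ over its complement is $O(\eps t_j^k)$. We replace $b_{j,k}$ on this set by the constant which makes it centered. The new letter has norm at most $K_\delta t_j^k$, and $L^2$ norm at most $K_\delta\sigma_{j,k}$. These replacements change $w$ by an element of rank at most $\delta\eps$. They turn it into a reduced word, whose norm is at most $K_\delta W_\eps(w)$ by theorem \ref{RX}. This proves (\ref{wordbound}). By (\ref{subadd}), it follows that $s_{\delta\eps}(P(x))\leq K_\delta M(\eps)$ for every fixed $\delta$.

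\smallskip
b) {\it Dual functions.} There is $\delta_1>0$ such that $\mu_j(I_\rho)\geq3\delta_1\eps$ whenever $\rho_0\leq\rho\leq t_j$. Let $S$ satisfy $\mu_j(S)\leq\delta_1\eps$, and let $1\leq k\leq D$. We apply lemma \ref{shell} to the radii $\rho=2^{-i}t_j\geq\rho_0$ and sum. We obtain
$$|a_k|^2\sigma_{j,k}^2\leq K\int_{[-t_j,t_j]\setminus S}|q|^2\,\ud\mu_j,\qquad
|a_k|^2\,t_j^{2k}\mu_j(I_{t_j})\leq K\int_{I_{t_j}\setminus S}|q|^2\,\ud\mu_j .$$
For the first inequality, note that the contribution of $|t|\leq2\rho_0$ to $\sigma_{j,k}^2$ is bounded by a constant times that of the smallest radius.

Let us represent the linear form $q\mapsto a_k$ in these two $L^2$ spaces. We get two bounded functions $h,h'$ which vanish on $S$ and satisfy $\int qh\,\ud\mu_j=\int qh'\,\ud\mu_j=a_k$. In particular they are centered. Moreover,
$$\|h\|_2\leq K/\sigma_{j,k},\qquad\|h'\|_1\leq\mu_j(I_{t_j})^{1/2}\|h'\|_2\leq K/t_j^k .$$

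\smallskip
c) {\it Lower bound.} Let $\delta$ be a small constant and $r>s_{\delta\eps}(P(x))$. We prove that $|c_w(\eps)|W_\eps(w)\leq Kr$, by decreasing induction on the length $l$ of $w$. Suppose this known for the lengths larger than $l$, and let $y_l$ be the sum of the terms of length at most $l$. By (\ref{wordbound}) and (\ref{subadd}), $n_{y_l}(Kr)\leq(L+1)\delta\eps$. For $l=0$, this means that the constant term is at most $Kr$ in modulus.

For $l\geq1$, we apply lemma \ref{coef} to $y_l$. If $\delta$ has been chosen small enough, the sets $S_j$ have measure at most $\delta_1\eps$. Given a word $w$ of length $l$ and a position $i$, we take in (\ref{coefbound}) the dual function $h'$ of the $i$-th letter of $w$, and the dual functions $h$ of its other letters. The left-hand side is then $|c_w(\eps)|$. Taking the best value of $i$, we get the desired bound.

Thus $M(\eps)\leq Ks_{\delta\eps}(P(x))$ for all small $\eps$. Together with a), this gives $s_{\delta^2\eps}(P(x))\leq Ks_{\delta\eps}(P(x))$. Replacing $\eps$ by $\eps/\delta$, we see that $s_{\delta\eps}(P(x))\asymp s_\eps(P(x))$, and the theorem follows.
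\end{proof}

For example, with $\sigma_j=\sigma_{j,1}$, the theorem gives
\begin{align*}
s_\eps(x_1x_2)\asymp s_\eps(x_1x_2\pm x_2x_1)&\asymp t_1\sigma_2+t_2\sigma_1,\\
s_\eps(x_1x_2x_1)&\asymp|m_{2,1}|\,t_1^2+t_1\sigma_1\sigma_2+t_2\sigma_1^2 .
\end{align*}
If $\mu_j(|t|>r)\sim c_jr^{-\alpha_j}$ with $\alpha_j<2$, then $t_j\asymp\eps^{-1/\alpha_j}$ and $\sigma_j\asymp\eps^{1/2}t_j$. The first line then gives a tail of order $r^{-\beta}$, with $1/\beta=1/\alpha_1+1/\alpha_2-1/2$. This tail is heavier than those of both variables.

Our last application is uniform in the number of variables. Let $0<\alpha<2$, and let $\mu$ be a symmetric law such that $\mu(|t|>r)\sim cr^{-\alpha}$ with $c>0$. The symmetric free stable law of index $\alpha$ is an example \cite{BP}. For an $n\times n$ matrix $a$ with zero diagonal, put
$$\|a\|_{(\alpha)}^2=\inf\Big\{\sum_{i,j}|a_{ij}|^2(p_ip_j)^{1-2/\alpha}\ ;\ p_i>0,\ \sum_ip_i=1\Big\}.$$

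\begin{propo}\label{stable}
Let $x_1,\dots,x_n$ be free with law $\mu$, and let $Q=\sum_{i\neq j}a_{ij}x_ix_j$. Then, for $0<\eps\leq\eps_1$,
$$s_\eps(Q)\asymp\|a\|_{(\alpha)}\ \eps^{1/2-2/\alpha},$$
where $\eps_1$ and the constants depend only on $\mu$.
\end{propo}

\begin{proof}
Here $K$ and $c$ denote positive constants which depend only on $\mu$. Let $(p_i)$ be a positive probability vector and $0<\eps\leq1$. Replace $x_i$ by $0$ where $|x_i|>s_{\eps p_i}(x_i)$. The new variable is centered, with variance at most $K(\eps p_i)^{1-2/\alpha}$. The resulting form $Q'$ satisfies $\rk(Q-Q')\leq2\eps$ and
$$\|Q'\|_2^2\leq K\eps^{2-4/\alpha}\sum_{i,j}|a_{ij}|^2(p_ip_j)^{1-2/\alpha}.$$
By Chebyshev's inequality, $s_{3\eps}(Q)\leq\eps^{-1/2}\|Q'\|_2$. Hence $s_u(Q)\leq K\|a\|_{(\alpha)}u^{1/2-2/\alpha}$ for all $u\in(0,1]$.

For the lower bound, let $r>s_\eps(Q)$, and take $y'$ and the sets $S_i$ from lemma \ref{coef}. Choose a positive probability vector such that $\mu(S_i)\leq2C\eps p_i$. Let $v_i=\min_b\int_{\R\setminus S_i}|t-b|^2\,\ud\mu$. Applying lemma \ref{shell} with $\rho$ of order $(\eps p_i)^{-1/\alpha}$, we find $v_i\geq c(\eps p_i)^{1-2/\alpha}$.

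Let $b_i$ be the minimizer, and let $h_i=v_i^{-1/2}(x_i-b_i)1_{\R\setminus S_i}(x_i)$. These letters are centered, and the words $h_jh_i$, $i\neq j$, are orthonormal. By (\ref{pairing}), $\tau(y'h_jh_i)=a_{ij}(v_iv_j)^{1/2}$. So Bessel's inequality gives
$$\|y'\|_2^2\geq c\,\eps^{2-4/\alpha}\|a\|_{(\alpha)}^2 .$$
On the other hand, $s_u(y')\leq Cr$ for all $u$, and $s_u(y')\leq s_{u/2}(Q)$ for $u\geq2C\eps$. For $R\geq2C$, the upper bound already proved yields
$$\|y'\|_2^2=\int_0^1s_u(y')^2\,\ud u\leq C^2R\eps r^2+K(R\eps)^{2-4/\alpha}\|a\|_{(\alpha)}^2 .$$
Since $2-4/\alpha<0$, we can fix $R$ so that $KR^{2-4/\alpha}\leq c/2$. Comparing the two estimates, we obtain $\eps^{1-4/\alpha}\|a\|_{(\alpha)}^2\leq K'r^2$, where $K'$ depends only on $\mu$.
\end{proof}

Let us note two limits of these results. They give the order of the tails, and not the constants in front of them. Also, for matrix coefficients, theorem \ref{main} requires the unnormalized mass of the tail to be small. It would be interesting to have a version in which only the normalized mass is small, with constants independent of the size of the matrices. The modifications would then have to include scalar matrices of small relative rank, inserted between two letters.

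\section*{Appendix: the tail of the derivative}

We prove here estimate (\ref{ef}). Let $y$ be an $m\times m'$ matrix over $\F_d^b$, and let the tensors $\sum_\nu u_{j\nu}\otimes v_{j\nu}$ be defined by (\ref{delta}). For elements $h_j$ of a tracial von Neumann algebra $\mathcal N$ free from $\M$, put
$$\nabla_hy=\sum_{j,\nu}u_{j\nu}\,h_j\,v_{j\nu}.$$

\begin{lemapp}\label{bernstein}
If the $h_j$ are selfadjoint unitaries, then $\Phi(\nabla_hy)\leq C\Phi(y)$.
\end{lemapp}

\begin{proof}
Let $w_j=\cos\theta+\mathrm{i}h_j\sin\theta$. The algebras $w_j\A_jw_j^*$ are free. Indeed, consider an alternating product of centered elements $w_ja_jw_j^*$, and split each of its factors from $\mathcal N$ into a scalar and a centered part. Every term of the expansion is a nonempty alternating product of centered elements of the free algebras $\mathcal N,\A_j$, so its trace is zero.

Let $y(\theta)$ be obtained from $y$ by replacing each letter $a$ of type $j$ by $w_jaw_j^*$. By what we have just seen, $\Phi(y(\theta))=\Phi(y)$. Moreover, $y(\theta)$ is a trigonometric polynomial of degree at most $2d$, and its derivative at zero is $\mathrm{i}\nabla_hy$. This derivative is a linear combination of $4d+1$ values of $y(\theta)$, with scalar coefficients depending only on $d$. We conclude by (\ref{Phi}).
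\end{proof}

\begin{propoapp}\label{gradient}
There are positive contractions $e\in M_m(\M)$ and $f\in M_{m'}(\M)$ such that
$$\Tr(1-e)=\Tr(1-f)=\sum_j\Big\|\sum_\nu e^{1/2}u_{j\nu}\otimes v_{j\nu}f^{1/2}\Big\|_2^2\leq C\Phi(y).$$
\end{propoapp}

\begin{proof}
If $s$ is a standard semicircular variable, so is the matrix $\operatorname{diag}(s,-s)$. This matrix is the sum of the two selfadjoint unitaries
$$\begin{pmatrix}s/2&\pm\sqrt{1-s^2/4}\\ \pm\sqrt{1-s^2/4}&-s/2\end{pmatrix}.$$
Taking free products, we obtain a standard semicircular family $(S_j)$, free from $\M$, such that $S_j=h_j+h_j'$ with $h_j,h_j'$ as in lemma \ref{bernstein}. So $z=\nabla_Sy$ satisfies $\Phi(z)\leq C\Phi(y)$.

Let $E$ be the conditional expectation on $\M$, applied entrywise, and put
$$e=E\big((1+zz^*)^{-1}\big),\qquad f=E\big((1+z^*z)^{-1}\big),\qquad Z=\begin{pmatrix}0&z\\z^*&0\end{pmatrix}.$$
Then $\Tr(1-e)=\Tr(1-f)=\Phi(z)$. The matrix $Z$ is a centered semicircular element over $M_{m+m'}(\M)$, so its $R$-transform is $b\mapsto E(ZbZ)$ \cite{Spe,Shl}. In other words, its Cauchy transform $G=E((\mathrm{i}-Z)^{-1})$ satisfies
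$$\big(\mathrm{i}-E(ZGZ)\big)\,G=1 .$$
The symmetry $S_j\mapsto-S_j$ shows that $G=-\mathrm{i}\operatorname{diag}(e,f)$. The upper left block of the equation therefore reads $1-e=E(zfz^*)\,e$. Taking the trace, we get
$$\Phi(z)=\|e^{1/2}zf^{1/2}\|_2^2 .$$
Finally, the subspaces spanned by $\M S_j\M$ are mutually orthogonal, and $aS_jb\mapsto a\otimes b$ is an isometry on each of them. This identifies $\|e^{1/2}zf^{1/2}\|_2^2$ with the sum in the statement.
\end{proof}

\end{document}
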